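\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{Z}_{\geq 0}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
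\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\adeg}{adeg}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Ht}{ht}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[Multiplicity bounds regularity]{Multiplicity bounds the regularity of $F$-pure and Du Bois graded rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the defining ideal of an equidimensional standard graded ring with $F$-pure or Du Bois singularities has Castelnuovo--Mumford regularity at most the multiplicity of the ring. This is the Eisenbud--Goto inequality without its codimension term, which fails for general prime ideals. The bound is attained in every degree and codimension. We derive it from a vanishing theorem that holds for all homogeneous ideals over all fields.
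\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A splitting of Frobenius forces the local cohomology of a graded ring to vanish in positive degrees, and this limits the complexity of its equations. De Stefani, Monta\~no and N\'u\~nez-Betancourt \cite{DMN} carried this principle over to seminormal affine monoids in all characteristics. They bounded the regularity of the semigroup ring from above and its depth from below. Their regularity bound, like its model for $F$-pure rings \cite{DSNB}, has the form ``dimension minus a threshold''. The central problem on regularity asks for a bound of another kind, in which the dimension does not appear.

Let $R=S/I$ be a standard graded ring of multiplicity $e(R)$, where $S$ is a polynomial ring over a field $\kk$. Eisenbud and Goto \cite{EG} conjectured that
\begin{equation}\label{EqEG}
\reg(I)\leq e(R)-\Ht(I)+1
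\end{equation}
if $\kk$ is algebraically closed and $I$ is a prime ideal without linear forms. This holds for Cohen--Macaulay rings \cite{EG} and for curves \cite{GLP}. However, McCullough and Peeva \cite{MP} showed that even the weaker inequality
\begin{equation}\label{EqWeak}
\reg(I)\leq e(R)
\end{equation}
is false, and that no polynomial in $e(R)$ bounds the regularity of prime ideals. A bound depending only on $e(R)$ does exist \cite{CCMPV}, as a consequence of the solution of Stillman's conjecture. For toric ideals the problem is open; see \cite{Sturmfels}, and \cite{CH,GGG} for recent progress.

Among non-Cohen--Macaulay rings with splittings, inequalities of this type are known for combinatorial families, such as Stanley--Reisner rings \cite{FT,HT,Terai} and seminormal simplicial semigroup rings \cite{Nitsche}. For general $F$-pure or Du Bois rings, the bounds that we know of involve either the dimension or the number and degrees of the defining equations \cite{DSNB,DDM}. Our main result proves \eqref{EqWeak} for all of these rings.

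\begin{theoremx}[{Theorem \ref{ThmReg}}]\label{MainReg}
Let $R=S/I$ be an equidimensional standard graded ring. Assume that $\Char(\kk)>0$ and $R$ is $F$-pure, or that $\kk=\CC$ and $R$ is Du Bois. Then
\[
\reg(I)\leq e(R).
\]
In particular, $I$ is generated in degrees at most $e(R)$. More generally, over any field, every cohomologically full ring $R$ satisfies $\reg(I)\leq\adeg(R)$.
\end{theoremx}

Here $\adeg(R)$ is the arithmetic degree, which equals $e(R)$ when $I$ is unmixed. Cohomologically full rings were introduced by Dao, De Stefani and Ma \cite{DDM}. They include the Cohen--Macaulay, the $F$-pure and the Du Bois rings (see Section \ref{SecBackground}). In particular, Theorem \ref{MainReg} applies to every standard graded ring with log canonical singularities. The hypothesis is a condition on the affine cone, vertex included.

Theorem \ref{MainReg} is sharp for every multiplicity and every height (Example \ref{ExSharp}). We do not obtain the codimension term of \eqref{EqEG}. That term cannot be added in the generality of Theorem \ref{MainReg}, and whether it can be added for domains remains open (Question \ref{Question}).

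The same argument bounds the depth, again sharply.

\begin{theoremx}[{Theorem \ref{ThmDepth}}]\label{MainDepth}
If $R=S/I$ is cohomologically full and $I$ is unmixed of height $c$, then
\[
\depth(R)\geq \dim(R)-(c-1)(e(R)-1).
\]
\end{theoremx}

Theorem \ref{MainReg} follows from a statement with no assumption on the singularities.

\begin{theoremx}[{Theorem \ref{ThmVanishing}}]\label{MainVanishing}
Let $I$ be a nonzero proper homogeneous ideal of a standard graded polynomial ring $S$ over any field. Then the natural map
\[
\Ext^k_S(S/I,S)_m\longrightarrow H^k_I(S)_m
\]
is zero whenever $m\leq -k-\adeg(S/I)$.
\end{theoremx}

Thus, in any counterexample to \eqref{EqWeak}, all the classes responsible for the excess regularity die in $H^\bullet_I(S)$. Theorem \ref{MainVanishing} also constrains the topology of arbitrary projective varieties.

\begin{theoremx}[{Theorem \ref{ThmTop}}]\label{MainTop}
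Let $X$ be a reduced projective scheme over an algebraically closed field $\kk$, embedded so that the degrees of its irreducible components add up to $e$. Let $i\geq\max\{1,e-1\}$. If $\kk=\CC$, then $\gr_F^0H^i(X,\CC)=0$. If $\Char(\kk)=p>0$, then $H^i_{\text{\'et}}(X,\ZZ/p)=0$.
\end{theoremx}

For hypersurfaces this is classical. Results of this kind in terms of the degrees of the defining equations are found in \cite{ENS}.

We now outline the proof of Theorem \ref{MainVanishing}. A variety of degree $e$ is an $e$-sheeted cover of a linear space. In prime characteristic, the graded big Cohen--Macaulay algebras of Hochster and Huneke \cite{HH} let us separate the sheets by a base change that is \emph{flat} and \emph{non-negatively graded}. After this base change, $I$ contains a product of $e$ ideals generated by elements of degree one. The product carries a linear complex, which is usually not a resolution. Nevertheless, the map from $\Ext$ to local cohomology factors through the dual of this complex, and the dual has no elements of low degree.

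Several ingredients have antecedents. Gruson, Lazarsfeld and Peskine \cite{GLP} bounded regularity by means of a linear complex that is not exact. Vasconcelos \cite{Vasconcelos} used characteristic polynomials over Noether normalizations to bound reduction numbers by the arithmetic degree. In a polynomial ring, products and intersections of $e$ linear ideals are $e$-regular by results of Conca and Herzog \cite{CoH} and of Derksen and Sidman \cite{DS}. The product of complexes in Section \ref{SecLinear} is a variant of Herzog's generalized Taylor complex \cite{Herzog}.

The following notation is in force from now on.

\begin{notation}\label{Notation}
Let $\kk$ be a field, let $S=\kk[x_1,\ldots,x_n]$ be standard graded, and let $\m=(x_1,\ldots,x_n)$. Let $I\subseteq\m$ be a nonzero homogeneous ideal, with homogeneous generators $f_1,\ldots,f_u$, and set $R=S/I$. Maps of graded modules and complexes preserve degrees unless we say otherwise.
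\end{notation}

\section{Background}\label{SecBackground}

This section collects the results from the literature that we use.

\subsection{Regularity and local duality}
The regularity of a finitely generated graded $S$-module $N$ is
\[
\reg(N)=\max\{i+j\mid H^i_\m(N)_j\neq0\}.
\]
We have $\reg(I)=\reg(R)+1$, and $I$ is generated in degrees at most $\reg(I)$. Graded local duality gives isomorphisms, natural in $N$,
\begin{equation}\label{EqDuality}
H^i_\m(N)_j\cong\Hom_\kk\big(\Ext^{n-i}_S(N,S)_{-n-j},\kk\big).
\end{equation}
In particular, for an integer $r$,
\begin{equation}\label{EqRegExt}
\reg(I)\leq r\quad\Longleftrightarrow\quad \Ext^k_S(R,S)_m=0\ \text{ for all $k$ and all } m\leq -k-r.
\end{equation}

\subsection{Koszul cohomology and cohomologically full rings}
Let $F\to R$ be a graded free resolution by finitely generated modules. For $t\geq1$, let $K(t)$ be the graded Koszul complex on $f_1^t,\ldots,f_u^t$. The surjection $S/(f_1^t,\ldots,f_u^t)\to R$ lifts to a chain map $\kappa_t\colon K(t)\to F$, unique up to homotopy. It induces maps
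\[
\kappa_t^k\colon \Ext^k_S(R,S)\longrightarrow H^k\big(\Hom_S(K(t),S)\big).
\]
The direct limit of the targets is $H^k_I(S)$, and the natural map
\begin{equation}\label{EqNatural}
\Ext^k_S(R,S)\longrightarrow H^k_I(S)
\end{equation}
factors through $\kappa_t^k$ for every $t$. Indeed, the natural map and the composite through $\kappa_t^k$ both come from morphisms of $\delta$-functors $\Ext^\bullet_S(R,-)\to H^\bullet_I(-)$, and these agree in cohomological degree zero.

\begin{definition}
The ring $R$ is \emph{cohomologically full} if the map \eqref{EqNatural} is injective for every $k$.
\end{definition}

This is equivalent to $R_\m$ being cohomologically full in the sense of \cite[Proposition 2.1]{DDM}.

\begin{theorem}\label{ThmFull}
The ring $R$ is cohomologically full in each of the following cases.
\begin{enumerate}
\item $\Char(\kk)>0$ and $R$ is $F$-pure \cite{SW}.
\item $\kk=\CC$ and $\Spec(R)$ has Du Bois singularities \cite{MSS}. This includes log canonical singularities \cite{KK}.
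\item $I$ is a squarefree monomial ideal \cite{Mustata}.
\item $R$ is Cohen--Macaulay \cite{DDM}.
\end{enumerate}
\end{theorem}

\subsection{The arithmetic degree}
A nonzero finitely generated graded $S$-module is \emph{unmixed of dimension $i$} if $\dim(S/\fp)=i$ for each of its associated primes $\fp$. Let $D_i$ be the largest submodule of $R$ of dimension at most $i$. Since $I\neq0$, we obtain the \emph{dimension filtration}
\[
0=D_{-1}\subseteq D_0\subseteq\cdots\subseteq D_{n-1}=R.
\]
Each $M_i=D_i/D_{i-1}$ is zero or unmixed of dimension $i$, and this property characterizes the filtration. Let $e_i$ be the multiplicity of $M_i$, with $e_i=0$ if $M_i=0$. We set
\begin{equation}\label{EqInvariants}
\adeg(R)=\sum_{i=0}^{n-1}e_i
\qquad\text{and}\qquad
\ell(R)=1+\sum_{i=0}^{n-1}e_i(n-i-1).
\end{equation}
The first number is the \emph{arithmetic degree} of $R$. If $R$ is reduced, it is the sum of the degrees of the irreducible components. If $I$ is unmixed of height $c$, then $\adeg(R)=e(R)$ and $\ell(R)=1+e(R)(c-1)$. Unmixedness and Hilbert functions are preserved by extensions of $\kk$, and hence so are the numbers $e_i$.

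\subsection{Graded big Cohen--Macaulay algebras}
Prime characteristic enters our argument only through the next result.

\begin{theorem}[{\cite[Theorem 5.15]{HH}}]\label{ThmHH}
Let $D$ be a finitely generated $\NN$-graded domain such that $D_0$ is a field of prime characteristic. There is an $\NN$-graded domain $D^{+\gr}$, which is a graded integral extension of $D$, on which every homogeneous system of parameters of $D$ is a regular sequence.
\end{theorem}

Suppose that $D$ is a finite graded extension of a polynomial ring $T$ over $\kk=D_0$. Then the variables of $T$ form a regular sequence on $D^{+\gr}$, so $\Tor_1^T(D^{+\gr},\kk)=0$. The grading of $D^{+\gr}$ is bounded below, so the graded Nakayama lemma shows that $D^{+\gr}$ is a free $T$-module.

\section{Linear complexes and local cohomology}\label{SecLinear}

In this section $B$ is a commutative $\NN$-graded ring, not necessarily Noetherian.

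\begin{definition}
Let $r\geq1$. A \emph{linear complex of degree $r$} over $B$ is a complex of finitely generated graded free modules
\[
G\colon\quad 0\to G_\ell\to\cdots\to G_1\to G_0=B\to0
\]
in which $G_k$ is a direct sum of copies of $B(-r-k+1)$ for each $k\geq1$. We call $\ell$ the \emph{length} of $G$, and we write $\fa(G)$ for the image of $G_1\to B$. A homogeneous element $f\in B$ \emph{annihilates} $G$ if multiplication by $f$ on $G$ is null-homotopic, by a homotopy of degree $\deg(f)$.
\end{definition}

No exactness is required in this definition.

\begin{example}\label{ExKoszul}
Let $L\subseteq B$ be generated by $c\geq1$ elements of degree one. The Koszul complex $G$ on these elements is linear of degree $1$ and length $c$, and $\fa(G)=L$. Every homogeneous element of $L$ annihilates $G$.
\end{example}

We first show that linear complexes can be multiplied.

\begin{lemma}\label{LemProduct}
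Let $G$ and $H$ be linear complexes over $B$ of degrees $r,r'$ and lengths $\ell,\ell'\geq1$. There is a linear complex $G*H$ of degree $r+r'$ and length $\ell+\ell'-1$ such that:
\begin{enumerate}
\item $\fa(G*H)=\fa(G)\fa(H)$;
\item if $f$ annihilates $G$ and $g$ annihilates $H$, then $fg$ annihilates $G*H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $G$ as the mapping cone of a chain map $\varepsilon_G\colon G^+\to B$, where $G^+_i=G_{i+1}$ for $i\geq0$ and $G_i^+=0$ for $i<0$. Do the same for $H$. We define $G*H$ to be the mapping cone of
\[
\varepsilon_G\otimes\varepsilon_H\colon G^+\otimes_BH^+\longrightarrow B.
\]
For $k\geq1$, its $k$-th term is the sum of the modules $G_{a+1}\otimes_B H_{b+1}$ with $a,b\geq 0$ and $a+b=k-1$. These are generated in degree $(r+a)+(r'+b)=r+r'+k-1$. This gives the degree, the length and (1).

For (2), we factor $\varepsilon_G\otimes\varepsilon_H$ as
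\[
G^+\otimes_BH^+\xrightarrow{\ \varepsilon_G\otimes1\ }H^+\xrightarrow{\ \varepsilon_H\ }B.
\]
The cones of the two factors are $G\otimes_BH^+$ and $H$. The octahedral axiom in the homotopy category of graded complexes yields an exact triangle
\[
G\otimes_BH^+\xrightarrow{\ \alpha\ }G*H\xrightarrow{\ \beta\ }H\longrightarrow (G\otimes_BH^+)[1].
\]
Since $g$ annihilates $H$, the map $g\beta$ is null-homotopic. Hence multiplication by $g$ on $G*H$ is homotopic to $\alpha\gamma$ for some chain map $\gamma\colon G*H\to G\otimes_BH^+$ of degree $\deg(g)$. Multiplication by $f$ is null-homotopic on $G\otimes_BH^+$, and so $f\alpha\gamma$ is null-homotopic.
\end{proof}

The next proposition explains why exactness is not needed. It is enough that the complex be annihilated by powers of the generators of $I$.

\begin{proposition}\label{PropCriterion}
Let $B$ be an $\NN$-graded $S$-algebra that is faithfully flat over $S$, and let $G$ be a linear complex over $B$ of degree $r$ and length $\ell$. Assume that $\fa(G)\subseteq IB$, and that $f_1^t,\ldots,f_u^t$ annihilate $G$ for some $t\geq1$. Then $\kappa_t^k$ vanishes on $\Ext_S^k(R,S)_m$ if $m\leq-k-r$ or $k>\ell$.
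\end{proposition}

\begin{proof}
We show that $\kappa_t\otimes_SB$ factors through $G$ up to homotopy.

Let $K^{(j)}$ be the Koszul complex over $B$ on $f_1^t,\ldots,f_j^t$. Thus $K^{(0)}=B$ and $K^{(u)}=K(t)\otimes_SB$. Let $\chi^{(0)}\colon B\to G$ be the inclusion of $G_0$, and suppose that it has been extended to a chain map $\chi^{(j-1)}\colon K^{(j-1)}\to G$. The complex $K^{(j)}$ is the mapping cone of multiplication by $f_j^t$ on $K^{(j-1)}$. The map $f_j^t\chi^{(j-1)}$ is null-homotopic because $f_j^t$ annihilates $G$, and a null-homotopy extends $\chi^{(j-1)}$ to the cone. By induction we obtain a chain map
\[
\chi\colon K(t)\otimes_SB\longrightarrow G
\]
which is the identity of $B$ in homological degree zero.

By flatness, $F\otimes_SB$ is a resolution of $B/IB$. Since $G$ consists of free modules and $\fa(G)\subseteq IB$, the surjection $B/\fa(G)\to B/IB$ lifts to a chain map
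\[
\psi\colon G\longrightarrow F\otimes_SB.
\]
Both $\psi\chi$ and $\kappa_t\otimes_SB$ lift the surjection $B/(f_1^t,\ldots,f_u^t)B\to B/IB$. They are therefore homotopic.

We now apply $\Hom_B(-,B)$ and take cohomology. Using flatness again, we find that $\kappa_t^k\otimes_SB$ is a composite
\[
\Ext^k_S(R,S)\otimes_SB\longrightarrow H^k\big(\Hom_B(G,B)\big)\longrightarrow H^k\big(\Hom_S(K(t),S)\big)\otimes_SB.
\]
The middle module is zero if $k>\ell$. For $k\geq1$ it is a subquotient of a sum of copies of $B(r+k-1)$, and for $k=0$ it is a submodule of $B$. Since $B$ has no nonzero elements of negative degree, the middle module also vanishes in all degrees $m\leq-k-r$.

Thus $\kappa_t^k(\xi)\otimes1=0$ for every $\xi\in\Ext^k_S(R,S)_m$ in the stated range. By faithful flatness, $\kappa_t^k(\xi)=0$.
\end{proof}

\section{Separating the sheets of a projective scheme}\label{SecSheets}

Our aim is to construct a complex as in Proposition \ref{PropCriterion} whose degree is $\adeg(R)$. We begin by adjoining roots to homogeneous polynomials.

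\begin{lemma}\label{LemRoots}
Let $D$ be a finitely generated $\NN$-graded domain with $D_0=\kk$. Let $P\in D[Y]$ be monic and homogeneous, where $\deg(Y)=1$. There is a finite $\NN$-graded extension domain $D'$ of $D$, with $D'_0=\kk$, over which $P$ is a product of factors $Y-\lambda$ with $\lambda\in D'_1$.
\end{lemma}

\begin{proof}
We use induction on the degree of $P$, which we may assume positive. The graded ring $D[Y]/(P)$ is finite and free over $D$. Any minimal prime of it is homogeneous and contracts to zero in $D$. The quotient by such a prime is a finite graded extension domain of $D$, with degree zero part $\kk$, in which $P$ has a root $\lambda$ of degree one. The polynomial $P/(Y-\lambda)$ is again monic and homogeneous.
\end{proof}

The following proposition is the key step. It says that, after a flat base change, a module of multiplicity $r$ is annihilated by a product of $r$ linear ideals, each of which contains its annihilator.

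\begin{proposition}\label{PropSheets}
Assume that $\kk$ is algebraically closed of prime characteristic. Let $M$ be a finitely generated graded $S$-module that is unmixed of dimension $i<n$ and has multiplicity $r$. There exist an $\NN$-graded $S$-algebra $B$, nonzero and free as an $S$-module, and ideals $L_1,\ldots,L_r\subseteq B$ such that:
\begin{enumerate}
\item each $L_j$ is generated by $n-i$ elements of degree one;
\item $\Ann_S(M)B\subseteq L_j$ for every $j$;
\item the product $L_1\cdots L_r$ annihilates $M\otimes_SB$.
\end{enumerate}
\end{proposition}

\begin{proof}
Set $c=n-i$. After a linear change of coordinates we can write $S=T[y_1,\ldots,y_c]$, where $T=\kk[x_1,\ldots,x_i]$ and $M$ is a finitely generated $T$-module. An associated prime $\fp$ of $M$ contains no nonzero element of $T$, since otherwise $\dim(S/\fp)<i$. Hence $M$ is torsion-free over $T$, and its rank is $r$.

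Let $Q$ be the fraction field of $T$, and let $P_a\in Q[Y]$ be the characteristic polynomial of multiplication by $y_a$ on $M\otimes_TQ$. The eigenvalues of $y_a$ are integral over $T$ because $M$ is finite over $T$. As $T$ is normal, $P_a\in T[Y]$.

We check that $P_a$ is homogeneous. Choose a basis of $M\otimes_TQ$ consisting of homogeneous elements of $M$, of degrees $d_1,\ldots,d_r$. In this basis, the $(v,w)$ entry of the matrix of $y_a$ is a quotient of homogeneous elements of $T$, of degree $1+d_w-d_v$. Each principal minor of size $s$ is therefore homogeneous of degree $s$. So $P_a$ is homogeneous of degree $r$ when $\deg(Y)=1$.

By Lemma \ref{LemRoots}, there is a finite graded extension domain $D$ of $T$ over which $P_1\cdots P_c$ splits, with all roots in $D_1$. Let $C=D^{+\gr}$. By Theorem \ref{ThmHH} and the comment after it, $C$ is an $\NN$-graded domain which is free over $T$. We define
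\[
B=C\otimes_TS=C[y_1,\ldots,y_c].
\]
This ring is $\NN$-graded and free over $S$, and $M\otimes_SB=M\otimes_TC$.

Let $E$ be the fraction field of $C$. The operators $y_1,\ldots,y_c$ on the $r$-dimensional $E$-vector space $W=M\otimes_TE$ commute, and their eigenvalues lie in $C_1$. They can thus be triangularized simultaneously. We obtain a complete flag
\[
0=W_0\subset W_1\subset\cdots\subset W_r=W
\]
of $E$-subspaces stable under $B$, such that $y_a$ acts on $W_j/W_{j-1}$ as a scalar $\lambda_{ja}\in C_1$. We set
\[
L_j=(y_1-\lambda_{j1},\ldots,y_c-\lambda_{jc})\subseteq B,
\]
so that (1) holds. The ring $B$ acts on $W_j/W_{j-1}\cong E$ through $B\to B/L_j=C\subseteq E$. Hence $L_j$ is exactly the annihilator of $W_j/W_{j-1}$. Since $\Ann_S(M)$ annihilates $W$, we get (2).

It also follows that $L_1\cdots L_r$ annihilates $W$. To deduce (3), we show that $M\otimes_TC\to W$ is injective. As $M$ is finitely generated and torsion-free over $T$, it embeds in a finitely generated free $T$-module. As $C$ is flat over $T$, the module $M\otimes_TC$ embeds in a free $C$-module. It is therefore torsion-free over the domain $C$, and it injects into its localization $W$.
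\end{proof}

We can now prove Theorem \ref{MainVanishing}. We state it for Koszul cohomology with an explicit exponent, because in this form it passes to characteristic zero.

\begin{theorem}\label{ThmVanishing}
Let $R$ be as in Notation \ref{Notation}, and set $e=\adeg(R)$. If $m\leq-k-e$ or $k>\ell(R)$, then $\kappa_e^k$ vanishes on $\Ext^k_S(R,S)_m$. Consequently, in the same range, the natural map
\[
\Ext^k_S(R,S)_m\longrightarrow H^k_I(S)_m
\]
is zero.
\end{theorem}

\begin{proof}
The second claim follows from the first, since \eqref{EqNatural} factors through $\kappa_e^k$. The map $\kappa_e^k$ commutes with extensions of $\kk$, and such extensions preserve $e$ and $\ell(R)$. We may therefore assume that $\kk$ is algebraically closed. Let $M_i=D_i/D_{i-1}$ be the quotients of the dimension filtration of $R$.

Suppose first that $\Char(\kk)>0$. For each $i$ with $M_i\neq0$, Proposition \ref{PropSheets} gives an algebra $B^{(i)}$ and $e_i$ ideals of $B^{(i)}$. Let $B$ be the tensor product over $S$ of the algebras $B^{(i)}$. It is $\NN$-graded, nonzero and free over $S$. Let $L_1,\ldots,L_e$ be the extensions to $B$ of all these ideals. Since $I\subseteq\Ann_S(M_i)$ for each $i$, we have
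\begin{equation}\label{EqUpper}
IB\subseteq L_j\qquad\text{for } j=1,\ldots,e.
\end{equation}
By flatness, $B/IB$ has a filtration with quotients
\[
M_i\otimes_SB=(M_i\otimes_SB^{(i)})\otimes_{B^{(i)}}B.
\]
Each quotient is annihilated by the product of the $e_i$ ideals that come from $B^{(i)}$. Hence
\begin{equation}\label{EqLower}
L_1\cdots L_e\subseteq IB.
\end{equation}

Let $G^{(j)}$ be the Koszul complex on the given generators of $L_j$, and set
\[
G=\big(\cdots(G^{(1)}*G^{(2)})*\cdots\big)*G^{(e)}.
\]
By Example \ref{ExKoszul} and Lemma \ref{LemProduct}, $G$ is a linear complex of degree $e$ and length $\ell(R)$, with $\fa(G)=L_1\cdots L_e$. By \eqref{EqLower}, $\fa(G)\subseteq IB$. By \eqref{EqUpper}, each of $f_1,\ldots,f_u$ annihilates every $G^{(j)}$, and so $f_1^e,\ldots,f_u^e$ annihilate $G$. Proposition \ref{PropCriterion}, with $r=t=e$, gives the result.

Suppose now that $\Char(\kk)=0$. For each $i$ with $M_i\neq0$, choose a subring $T_i\subseteq S$, generated by $i$ independent linear forms, over which $M_i$ is finite and torsion-free. Choose also a $T_i$-linear embedding $\iota_i$ of $M_i$ in a finitely generated free $T_i$-module. The following finite collection of data is defined over a finitely generated $\ZZ$-subalgebra $A$ of $\kk$:
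\begin{itemize}
\item the forms $f_1,\ldots,f_u$, a finite graded free resolution $F$ of $R$, and the chain map $\kappa_e$;
\item the filtration $D_\bullet$, the subrings $T_i$ together with the coordinate changes that define them, and the embeddings $\iota_i$.
\end{itemize}
We apply generic freeness \cite[Lemma 8.1]{HR} and invert one nonzero element of $A$. We may then assume that the models of the following modules are free over $A$: the modules $M_i$; the cokernels of the maps $\iota_i$; the kernels, images, cokernels and homology of the differentials of $F$, $\Hom_S(F,S)$ and $\Hom_S(K(e),S)$; and the images and cokernels of the maps $\kappa_e^k$. The formation of all these modules then commutes with every base change from $A$ to a field.

Choose a homomorphism from $A$ to an algebraically closed field $\kk'$ of prime characteristic, and denote fibers over $\kk'$ by a prime. Then $F'$ is a resolution of $R'$, and $R'$ has a filtration with quotients $M_i'$. Each nonzero $M_i'$ is finite and torsion-free over $T_i'$, so it is unmixed of dimension $i$. It also has the same Hilbert function as $M_i$. Therefore $\adeg(R')=e$ and $\ell(R')=\ell(R)$.

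By the first part of the proof, the image of $(\kappa_e^k)'$ is zero in degree $m$ for $(k,m)$ in the stated range. The degree $m$ part of the image of the model of $\kappa_e^k$ is a finitely generated projective module over the domain $A$, and one of its fibers is zero. Hence it is zero, and so is its base change to $\kk$.
\end{proof}

\section{Applications to rings with splittings and to projective varieties}\label{SecApplications}

For cohomologically full rings, Theorem \ref{ThmVanishing} becomes a vanishing theorem for the $\Ext$ modules themselves.

\begin{theorem}\label{ThmReg}
If $R$ is cohomologically full, then $\reg(I)\leq\adeg(R)$. In particular, if $R$ is equidimensional and is either $F$-pure, or Du Bois over $\CC$, then $\reg(I)\leq e(R)$, and $I$ is generated by forms of degree at most $e(R)$.
\end{theorem}

\begin{proof}
For $m\leq-k-\adeg(R)$, the map $\Ext^k_S(R,S)_m\to H^k_I(S)_m$ is injective by hypothesis and zero by Theorem \ref{ThmVanishing}. Its source therefore vanishes, and the first claim follows from \eqref{EqRegExt}.

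Rings that are $F$-pure or Du Bois are cohomologically full by Theorem \ref{ThmFull}. They are also reduced, so $\adeg(R)=e(R)$ when $R$ is equidimensional.
\end{proof}

\begin{theorem}\label{ThmDepth}
If $R$ is cohomologically full, then $\pd_S(R)\leq\ell(R)$. If in addition $I$ is unmixed of height $c$, then
\[
\depth(R)\geq\dim(R)-(c-1)(e(R)-1).
\]
If moreover $\kk$ is algebraically closed and $I$ is a prime ideal without linear forms, then $\pd_S(R)\leq(e(R)-1)^2$.
\end{theorem}

\begin{proof}
As in the previous proof, Theorem \ref{ThmVanishing} gives $\Ext^k_S(R,S)=0$ for $k>\ell(R)$. This is the first claim. If $I$ is unmixed, then $\ell(R)=1+e(R)(c-1)$ and $n=\dim(R)+c$, so the second claim follows from the Auslander--Buchsbaum formula. In the last case we have the classical inequality $c\leq e(R)-1$, which gives $\ell(R)\leq 1+e(R)(e(R)-2)=(e(R)-1)^2$.
\end{proof}

A single family of examples shows that the bounds for regularity and depth are both optimal.

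\begin{example}\label{ExSharp}
Fix $e,c\geq1$, and let $S=\kk[x_{ja}\mid 1\leq j\leq e,\ 1\leq a\leq c]$. Set $L_j=(x_{j1},\ldots,x_{jc})$ and
\[
I=L_1\cap\cdots\cap L_e=L_1\cdots L_e.
\]
Then $I$ is a squarefree monomial ideal, unmixed of height $c$, and $e(R)=e$. The ring $R$ is $F$-pure in prime characteristic and Du Bois over $\CC$.

The ideals $L_j$ involve disjoint sets of variables. Hence the tensor product of their minimal free resolutions is the minimal free resolution of $I$. It follows that $\reg(I)=e$ and $\pd_S(R)=1+e(c-1)$. If $e,c\geq2$, then $I$ contains no linear forms and \eqref{EqEG} fails.
\end{example}

Proposition \ref{PropCriterion} is already useful when $B=S$. It gives the following subadditivity, which Kalai and Meshulam \cite{KM} proved for squarefree monomial ideals. Only the intersection is required to be cohomologically full.

\begin{proposition}\label{PropIntersection}
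Let $I=J_1\cap\cdots\cap J_s$, where $J_1,\ldots,J_s$ are proper homogeneous ideals. If $R$ is cohomologically full, then
\[
\reg(I)\leq\reg(J_1)+\cdots+\reg(J_s).
\]
\end{proposition}

\begin{proof}
Set $r_j=\reg(J_j)$ and $r=r_1+\cdots+r_s$. The truncation $(J_j)_{\geq r_j}$ has a linear resolution \cite{EG}. So the minimal free resolution $G^{(j)}$ of $S/(J_j)_{\geq r_j}$ is a linear complex of degree $r_j$. It is annihilated by every homogeneous element of $(J_j)_{\geq r_j}$, and in particular by $f_1^{r_j},\ldots,f_u^{r_j}$.

By Lemma \ref{LemProduct}, the product $G$ of the complexes $G^{(j)}$ is linear of degree $r$. It satisfies $\fa(G)\subseteq I$ and is annihilated by $f_1^r,\ldots,f_u^r$. We conclude by Proposition \ref{PropCriterion}, the injectivity of \eqref{EqNatural}, and \eqref{EqRegExt}.
\end{proof}

We next drop all hypotheses on the singularities and prove Theorem \ref{MainTop}.

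\begin{theorem}\label{ThmTop}
Assume that $\kk$ is algebraically closed. Let $X\subseteq\PP^{n-1}$ be a nonempty reduced closed subscheme, and let $e$ be the sum of the degrees of its irreducible components. Let $i\geq\max\{1,e-1\}$.
\begin{enumerate}
\item If $\kk=\CC$, then $\gr_F^0H^i(X,\CC)=0$, where $F$ is Deligne's Hodge filtration.
\item If $\Char(\kk)=p>0$, then $H^i_{\text{\'et}}(X,\ZZ/p)=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Both claims are clear for $X=\PP^{n-1}$. Otherwise let $I$ be the homogeneous ideal of $X$, so that $\adeg(R)=e$. Let $X_t$ be the subscheme defined by $I^t$, and set $k=n-i-1$.

Since $i\geq e-1$, we have $-n\leq-k-e$. By Theorem \ref{ThmVanishing}, the finite-dimensional space $\Ext^k_S(R,S)_{-n}$ maps to zero in
\[
H^k_I(S)_{-n}=\varinjlim_t\Ext^k_S(S/I^t,S)_{-n}.
\]
It therefore maps to zero in $\Ext^k_S(S/I^t,S)_{-n}$ for some $t$. By \eqref{EqDuality}, the map $H^{i+1}_\m(S/I^t)_0\to H^{i+1}_\m(R)_0$ is zero. As $i\geq1$, this means that the restriction
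\begin{equation}\label{EqRestriction}
H^i(X_t,\cO_{X_t})\longrightarrow H^i(X,\cO_X)
\end{equation}
is zero.

For (1), the projection $H^i(X,\CC)\to\gr_F^0H^i(X,\CC)$ is surjective and factors through $H^i(X,\cO_X)$ \cite{DuBois}. The analytic spaces of $X$ and $X_t$ have the same underlying topological space. By GAGA, the map $H^i(X,\CC)\to H^i(X,\cO_X)$ thus factors through \eqref{EqRestriction}. Hence the projection is zero, and so is its target.

For (2), let $\Phi$ denote the Frobenius action on coherent cohomology. The map $\Phi-1$ is surjective on the finite-dimensional space $H^{i-1}(X,\cO_X)$, because $\kk$ is algebraically closed. The Artin--Schreier sequence then shows that $H^i_{\text{\'et}}(X,\ZZ/p)\to H^i(X,\cO_X)$ is injective. Since $X$ and $X_t$ have the same \'etale cohomology, this injection factors through \eqref{EqRestriction}. Its source is therefore zero.
\end{proof}

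The range in Theorem \ref{ThmTop} cannot be enlarged. For $e\geq3$, the union of the coordinate hyperplanes in $\PP^{e-1}$ has degree $e$ and its dual complex is a sphere of dimension $e-2$. Both groups are then nonzero for $i=e-2$.

Our proof treats the sheets of a linear projection independently of each other. It makes no use of irreducibility, which by Example \ref{ExSharp} is the kind of hypothesis needed for the codimension term in \eqref{EqEG}. We close with the problem that remains.

\begin{question}\label{Question}
Assume that $\kk$ is algebraically closed and that $I$ is a prime ideal without linear forms. Is the map $\Ext^k_S(R,S)_m\to H^k_I(S)_m$ zero for all $m<-k-e(R)+\Ht(I)$? A positive answer would give \eqref{EqEG} for all cohomologically full domains.
\end{question}

\end{document}
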